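\documentclass[letterpaper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Glin}{\Gamma^{\mathrm{lin}}}

\title[A Short Proof of the Radiation Field Theorem]{A Short Proof of the Radiation Field Theorem for\\ Einstein Vacuum Equations with Spatial Dimension $n\geq 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F. Wang showed that for $n\geq4$ small Cauchy data for the Einstein vacuum equations in harmonic gauge have a radiation field, and that the map from data to radiation field is continuous and open between weighted b-Sobolev spaces. We give a short proof, with the same spaces and the same range of parameters, and show that the map is a homeomorphism onto its image. The proof uses one energy, of fractional order, on the slices $t=\mathrm{const}$. This energy can be estimated in both directions of time without any use of null structure.
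\end{abstract}

\maketitle

\section{Introduction}

A Lorentzian metric $g$ on $\R^{1+n}_{t,x}$ solves the Einstein vacuum equations if
\begin{equation}\label{einstein}
R_{\mu\nu}=0.
\end{equation}
The basic solution is $m=-dt^2+\sum_i(dx^i)^2$, whose stability for $n=3$ is the theorem of D. Christodoulou and S. Klainerman \cite{CK}. Write $g=m+h$ and $\Gamma_\mu=g^{\alpha\beta}(\partial_\alpha h_{\mu\beta}-\frac12\partial_\mu h_{\alpha\beta})$. Then
\begin{equation}\label{ricci}
2R_{\mu\nu}=-g^{\alpha\beta}\partial_\alpha\partial_\beta h_{\mu\nu}+\partial_\mu\Gamma_\nu+\partial_\nu\Gamma_\mu+F_{\mu\nu}(h)(\partial h,\partial h),
\end{equation}
where $F$ is quadratic in $\partial h$ and smooth in $h$ near $0$. The \emph{harmonic gauge} is the condition $\Gamma_\mu=0$. Following Y. Choquet-Bruhat \cite{CB}, one solves the reduced equations
\begin{equation}\label{reduced}
g^{\alpha\beta}\partial_\alpha\partial_\beta h_{\mu\nu}=F_{\mu\nu}(h)(\partial h,\partial h),\qquad (h,\partial_th)|_{t=0}=(h^0,h^1),
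\end{equation}
for data such that
\begin{equation}\label{gauge0}
\Gamma_\mu|_{t=0}=0,\qquad \partial_t\Gamma_\mu|_{t=0}=0.
\end{equation}
In the second condition $\partial_t^2h$ is computed from (\ref{reduced}). Global solutions in this gauge were constructed by H. Lindblad and I. Rodnianski \cite{LR} for $n=3$. See \cite{CCL} for higher dimensions.

The \emph{radiation field} of F. G. Friedlander \cite{Fr} is the leading coefficient of a solution along light rays. With $x=r\omega$, $r=|x|$ and $\tau=|t|-r$, it is
\[
\mathscr{R}^\pm(h^0,h^1)(\tau,\omega)=\lim_{r\to\infty}r^{\frac{n-1}{2}}h\big(\pm(r+\tau),r\omega\big).
\]
F. Wang \cite{W} studies it on the manifold with corners $X$ obtained from the radial compactification of $\R^{1+n}$ by blowing up the two spheres where the light cone meets the boundary. The front faces $S_1^\pm=\overline{\R}_\tau\times\Sph_\omega$ are future and past null infinity. Near them $\tilde\rho=1/r$ is a total boundary defining function, and the radiation field is the restriction of $\tilde h=\tilde\rho^{\frac{1-n}{2}}h$ to $S_1^\pm$.

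Let $\rho$ denote $\jb{x}^{-1}$ on $\R^n$ and $\jb{\tau}^{-1}$ on $\R$. Let $\widetilde{\mathcal V}^{N,\delta}_\epsilon$ be the set of data which satisfy (\ref{gauge0}) and have norm less than $\epsilon$ in\footnote{This is the data space defined in \cite[Section 3]{W} and used in the estimates there. In the introduction and in Section 7 of \cite{W} the order of the second factor is printed as $N+1$. We read this as a misprint: by Proposition \ref{prop.free} below, even the radiation field map of the free wave equation would not be onto with that order.}
\begin{equation}\label{dataspace}
\rho^{\frac{n-1}{2}+\delta}H_b^{N+1}(\overline{\R^n})\times\rho^{\frac{n+1}{2}+\delta}H_b^{N}(\overline{\R^n}).
\end{equation}
Let $\widetilde{\mathcal W}^{N,\delta}_\epsilon$ be the set of symmetric matrix valued functions $\Psi$ on $S_1^\pm$ which have norm less than $\epsilon$ in
\begin{equation}\label{radspace}
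\rho^{\delta}\big[H_b^{\frac12-\delta}(\overline{\R};H^{N+\frac12+\delta}(\Sph))\cap L^2(\Sph;H_b^{N+1}(\overline{\R}))\big]
\end{equation}
and satisfy the gauge condition at null infinity,
\begin{equation}\label{gaugeinf}
\theta^\nu\Psi_{\mu\nu}-\tfrac12\theta_\mu\operatorname{tr}_m\Psi=0,\qquad (\theta^\nu)=(\pm1,\omega),\quad \theta_\mu=m_{\mu\nu}\theta^\nu.
\end{equation}
We prove the main theorem of \cite{W} in the following form.

\begin{theorem}\label{mainthm}
Let $n\geq4$ and $N\geq n+6$ be integers and let $0<\delta<\frac12$. There is $C>0$ such that the following holds for all small $\epsilon>0$. For $(h^0,h^1)\in\widetilde{\mathcal V}^{N,\delta}_\epsilon$ the solution $h$ of (\ref{reduced}) is global, $g=m+h$ solves (\ref{einstein}) in harmonic gauge, and $\tilde h$ is $C^{0,\delta}$ up to $S_1^\pm$. The M\o ller wave operators
\[
\mathscr R^\pm:\widetilde{\mathcal V}^{N,\delta}_\epsilon\ni(h^0,h^1)\longmapsto\tilde h|_{S_1^\pm}\in\widetilde{\mathcal W}^{N,\delta}_{C\epsilon}
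\]
are continuous, open and injective.
\end{theorem}

As in \cite{W}, the characteristic problem is solved at the same time.

\begin{theorem}\label{charthm}
With the same assumptions, each $\Psi\in\widetilde{\mathcal W}^{N,\delta}_{\epsilon/C}$ is the radiation field on $S_1^+$ of exactly one solution with data in $\widetilde{\mathcal V}^{N,\delta}_\epsilon$.
\end{theorem}

The only earlier proof of Theorem \ref{mainthm} that we know is the one in \cite{W}. It transforms the equations conformally and divides $X\cap\{t\geq 0\}$ into four regions, each with its own time-like functions. The estimates there use the better decay that the gauge gives to one component of $h$. The space (\ref{radspace}) is then reached through a linear theory quoted from a separate work, and openness is derived from the implicit function theorem on the manifold of constrained data. Other results on regularity at null infinity include those of M. Anderson and P. Chru\'sciel \cite{AC} for odd $n$, and of P. Hintz and A. Vasy \cite{HV} for $n=3$. Also for $n=3$, H. Lindblad and V. Schlue \cite{LS} solve semilinear model equations backwards from the radiation field, with a loss of derivatives, and I. Kadar and L. Kehrberger \cite{KK} develop a quasilinear scattering theory near spatial infinity.

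Our starting point is that the weights in (\ref{dataspace}) and (\ref{radspace}) are exactly those of the homogeneous Sobolev space $\dot H^s$ with $s=\frac12-\delta$. Both norms measure $N+\frac12+\delta$ derivatives of a free wave in $\dot H^s\times\dot H^{s-1}$, taken along Klainerman's vector fields $Z$. We therefore use the energy
\begin{equation}\label{energy}
E_k[u](t)=\sum_{|I|\leq k}\|\partial Z^Iu(t)\|_{\dot H^{s-1}(\R^n)}.
\end{equation}
In this norm the nonlinear terms decay like $t^{-1-s/2}$, whatever their algebraic form. So the energies at any two times are comparable, and the forward and backward problems are solved by the same estimate. An interpolation lemma supplies the fractional number of vector fields, together with the continuity of the wave operator and of its inverse. No differentiability of these maps and no analysis of the constraint equations is needed. The gauge enters only at the end, through the ordinary energy of $\Gamma$.

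The tools have earlier sources. The vector field method is due to S. Klainerman \cite{Kl}. Energies of the form (\ref{energy}), combined with trace inequalities, were used for lifespan problems by T. Li and Y. Zhou \cite{LZ} and by K. Hidano, C. Wang and K. Yokoyama \cite{HWY}. Hardy inequalities like (\ref{hardy1}) appear in \cite{DGK}. Solving backwards from a large time $T$ and letting $T\to\infty$ is standard, see \cite{LS}. The interpolation lemma is a Hilbert space case of the theorem of \cite{ABITZ}, which goes back to \cite{Ta,BS}, and we include its proof. We use no result of \cite{W}. Without proof we use only textbook facts: Hardy's inequality, the Klainerman--Sobolev inequality, stationary phase, linear interpolation, and the local theory of wave equations.

Section \ref{sec.setting} fixes the spaces and proves the weighted inequalities. Section \ref{sec.data} relates the energy to the initial data and to the radiation field of a free wave. Section \ref{sec.energy} contains the energy estimates, and Section \ref{sec.moller} proves the two theorems. The interpolation lemma is in the Appendix.

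\section{Geometric Setting}\label{sec.setting}

Fix $n,N,\delta$ as in Theorem \ref{mainthm}. We work in $t\geq0$ and put
\[
s=\tfrac12-\delta,\qquad \sigma=N+\tfrac12+\delta,\qquad p=\jb{t+r},\qquad q=\jb{t-r}.
\]
We write $\partial$ for the space-time gradient, $\nabla$ for the spatial one, $\Box=-\partial_t^2+\Delta$, and $v[t]=(v(t),\partial_tv(t))$. Functions may be vector valued. Constants in $\lesssim$ and $\simeq$ depend only on $n,N,\delta$ and the number of derivatives involved. A function of $(t,x)$ is called \emph{regular} if it is smooth and all its derivatives decay rapidly in $x$, locally uniformly in $t$.

\subsection{Coordinates at Null Infinity}
The functions
\[
\varrho=\jb{\tau}/r,\qquad y=\arctan\tau,\qquad\omega
\]
identify a neighborhood of $S_1^+=\{\varrho=0\}$ in $X$, corners included, with
\[
U=[0,\tfrac12]\times[-\tfrac\pi2,\tfrac\pi2]\times\Sph.
\]
Indeed $(\varrho,y)$ is smoothly equivalent to $(1/r,\tau)$ for bounded $\tau$, to $(-\tau/r,-1/\tau)$ near $\tau=-\infty$, and to $(\tau/t,1/\tau)$ near $\tau=+\infty$. These are the projective coordinates of the blow-up.

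\subsection{Vector Fields}
Let $Z$ denote any of
\[
\partial_\alpha,\qquad \Omega_{\alpha\beta}=x_\alpha\partial_\beta-x_\beta\partial_\alpha,\qquad D=x^\alpha\partial_\alpha\qquad(x^0=t=-x_0),
\]
and let $Z^I$ be a product of $|I|$ of them. The commutator $[\partial_\alpha,Z]$ has constant coefficients, and $[\Box,Z]$ is $0$ or $2\Box$. In particular $E_k$ is constant for \emph{free waves}, the solutions of $\Box v=0$. The identity
\begin{equation}\label{identity}
(r^2-t^2)\partial_\alpha=x_\alpha D+x^\beta\Omega_{\beta\alpha}
\end{equation}
gives $q|\partial v|\lesssim\sum_Z|Zv|$. The Klainerman--Sobolev inequality \cite[Proposition 6.5.1]{Ho} states that for regular $v$
\begin{equation}\label{KS}
p^{\frac{n-1}{2}}q^{\frac12}|v(t,x)|\lesssim\sum_{|I|\leq\frac n2+1}\|Z^Iv(t)\|_{L^2}.
\end{equation}

\subsection{Sobolev Spaces}
Let $1=\sum_{j\geq0}\phi_j$ be a dyadic partition of unity on $\R^d$, with $\jb{x}\simeq2^j$ on the support of $\phi_j$. For real $a,w$, and for functions with values in a Hilbert space, the weighted b-Sobolev norm is
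\[
\|f\|^2_{\rho^wH_b^a}=\sum_{j\geq0}2^{2jw}\|(\phi_jf)(2^j\,\cdot)\|^2_{H^a(\R^d)}.
\]
The following facts are read off from the same facts for $H^a$. The space $C_c^\infty$ is dense. The dual with respect to $dx$ is $\rho^{d-w}H_b^{-a}$. Multiplication by a \emph{symbol}, a function $c$ with $|\partial^\gamma c|\lesssim\jb{x}^{-|\gamma|}$ for all $\gamma$, is bounded. Raising $a$ by an integer $k$ amounts to applying up to $k$ of the fields $\jb{x}\partial_i$, or equivalently of the fields $\partial_i$ and $x_j\partial_i$.

For $\kappa\geq0$ set
\begin{align*}
\X^\kappa&=\rho^{\frac n2-s}H_b^{s+\kappa}(\overline{\R^n})\times\rho^{\frac n2-s+1}H_b^{s-1+\kappa}(\overline{\R^n}),\\
\Y^\kappa&=\rho^{\frac12-s}\big[H_b^s(\overline\R;H^\kappa(\Sph))\cap H_b^{s+\kappa}(\overline\R;L^2(\Sph))\big].
\end{align*}
Since $s+\sigma=N+1$, the spaces (\ref{dataspace}) and (\ref{radspace}) are $\X^\sigma$ and $\Y^\sigma$.

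\begin{lemma}\label{lem.spaces}
Both $\X^\kappa$ and $\Y^\kappa$ are complex interpolation scales, and
\[
\X^0=\dot H^s(\R^n)\times\dot H^{s-1}(\R^n),\qquad \Y^0=\dot H^s(\R;L^2(\Sph)).
\]
For integers $k\geq0$, with $V\in\{\partial_i,x_j\partial_i\}$ and $Y\in\{\partial_\tau,\tau\partial_\tau,\Omega_{ij}\}$,
\begin{equation}\label{integer}
\|f\|_{\X^k}\simeq\sum_{|I|\leq k}\|V^If\|_{\X^0},\qquad\|\Psi\|_{\Y^k}\simeq\sum_{|I|\leq k}\|Y^I\Psi\|_{\Y^0}.
\end{equation}
\end{lemma}

\begin{proof}
In $\Y^\kappa$ each rescaled dyadic piece is measured by the $L^2$ norm of its image under $(1-\partial_\tau^2)^{s/2}(1-\partial_\tau^2-\Delta_\omega)^{\kappa/2}$. This and the facts above give (\ref{integer}). The dyadic decomposition also exhibits each family as a retract, by maps independent of $\kappa$, of a weighted $\ell^2$ sum of copies of an interpolation scale. So both families interpolate.

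Let $0<a<\min(1,\frac d2)$. By rescaling,
\[
\|f\|^2_{\rho^{d/2-a}H_b^a}\simeq\|\jb{x}^{-a}f\|_{L^2}^2+\sum_j\|\phi_jf\|_{\dot H^a}^2.
\]
Write $\|f\|_{\dot H^a}^2=c\iint|f(x)-f(x')|^2|x-x'|^{-d-2a}dx\,dx'$. Since
\[
\sum_j\phi_j^2\simeq1,\qquad\sum_j|\phi_j(x)-\phi_j(x')|^2\lesssim\min\big(1,\jb{x}^{-2}|x-x'|^2\big),
\]
the norm squared is equivalent to $\|\jb{x}^{-a}f\|_{L^2}^2+\|f\|_{\dot H^a}^2$. Hardy's inequality $\||x|^{-a}f\|_{L^2}\lesssim\|f\|_{\dot H^a}$ now shows that $\rho^{d/2-a}H_b^a=\dot H^a$. Apply this with $(d,a)=(n,s)$, $(1,s)$ and $(n,1-s)$, and take duals in the last case.
\end{proof}

\subsection{Weighted Inequalities}
In this subsection $t\geq0$ is fixed, and the constants do not depend on it.

\begin{lemma}
For functions $v$ on $\R^n$,
\begin{align}
\|q^{-s}v\|_{L^2}&\lesssim\|v\|_{\dot H^s},\label{hardy1}\\
\|(p^{\frac12}q)^{-a}v\|_{L^2}&\lesssim\|v\|_{\dot H^a},\qquad0\leq a\leq1.\label{hardy2}
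\end{align}
\end{lemma}

\begin{proof}
We may take $v$ Schwartz. Integration along rays gives
\[
\int_{|x|=r}|v|^2\,dS\leq2\int_{|x|>r}\Big(\frac{r}{|x|}\Big)^{n-1}|v||\nabla v|\,dx.
\]
By Hardy's inequality the right side is $\lesssim r\|\nabla v\|_{L^2}^2$. Multiply by $p^{-1}q^{-2}$ and integrate in $r$. This proves (\ref{hardy2}) for $a=1$, and the other cases follow by interpolation with $a=0$.

The right side is also at most $2\|v\|_{L^2}\|\nabla v\|_{L^2}$. Let $v_l$ be the Littlewood--Paley piece of $v$ at frequency $2^l$ and let $A_j=\{2^j\leq|r-t|<2^{j+1}\}$, where $j,l\in\mathbb Z$. Then $\|v_l\|_{L^2(A_j)}\lesssim\min(1,2^{(j+l)/2})\|v_l\|_{L^2}$, so
\[
2^{-js}\|v\|_{L^2(A_j)}\lesssim\sum_l\min\big(2^{-s(j+l)},2^{\delta(j+l)}\big)\,2^{ls}\|v_l\|_{L^2}.
\]
Young's inequality for sequences gives (\ref{hardy1}).
\end{proof}

\begin{lemma}\label{lem.decay}
If $v$ is regular and $|I|\leq\frac N2+1$, then
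\[
|Z^Iv|+q|\partial Z^Iv|\lesssim p^{-\frac{n-1}{2}}q^{-\delta}E_N[v](t).
\]
\end{lemma}

\begin{proof}
Let $\zeta=(t^2-r^2)(1+t^2+r^2)^{-1/2}$, so that $\jb{\zeta}\simeq q$. Each $Z^J(t^2-r^2)$ is a constant multiple of $t^2-r^2$ plus an affine function. Hence $|Z^J\zeta|\lesssim\jb\zeta$ and $|Z^J\jb\zeta^{-s}|\lesssim q^{-s}$. Applying (\ref{KS}) to $\jb\zeta^{-s}Z^Jv$ and then using (\ref{hardy1}), we get
\[
p^{\frac{n-1}{2}}q^{\delta}|Z^Jv|\lesssim\sum_{|K|\leq|J|+\frac n2+1}\|Z^Kv(t)\|_{\dot H^s}.
\]
We need this for $|J|\leq\frac N2+2$. Then $|K|\leq N$, because $N\geq n+6$.
\end{proof}

All nonlinear terms will be estimated by the next lemma.

\begin{lemma}\label{lem.mult}
For functions $a,b,v$ on $\R^n$,
\begin{align}
\|av\|_{\dot H^{s-1}}&\lesssim\jb t^{-1-\frac s2}\,\big\|p^{\frac32}(|a|+q|\nabla a|)\big\|_{L^\infty}\|v\|_{\dot H^{s-1}},\label{multa}\\
\|bv\|_{\dot H^{s-1}}&\lesssim\big\|p^{-1-\frac s2}\cdot p^{\frac32}q\,b\big\|_{L^\infty}\|v\|_{\dot H^s}.\label{multb}
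\end{align}
\end{lemma}

\begin{proof}
Suppose $|a|+q|\nabla a|\leq p^{-3/2}$. Multiplication by $a$ has norm at most $\jb t^{-3/2}$ on $L^2$. It has norm $\lesssim\jb t^{-1}$ on $\dot H^1$, by (\ref{hardy2}) and $|\nabla a|\leq\jb t^{-1}(p^{1/2}q)^{-1}$. So it has norm $\lesssim\jb t^{-1-s/2}$ on $\dot H^{1-s}$, and (\ref{multa}) follows by duality. For (\ref{multb}), pair with $w\in\dot H^{1-s}$, write
\[
bvw=\big(p^{\frac{1-s}{2}}q\,b\big)\cdot q^{-s}v\cdot(p^{\frac12}q)^{s-1}w,
\]
and use (\ref{hardy1}) and (\ref{hardy2}).
\end{proof}

\section{Initial Data and Free Waves}\label{sec.data}

\begin{lemma}\label{lem.data}
For regular $u$ and integers $k\geq0$,
\[
\|u[0]\|_{\X^k}\lesssim E_k[u](0)\lesssim\|u[0]\|_{\X^k}+\sum_{|I|\leq k-1}\|\jb xZ^I\Box u(0)\|_{\dot H^{s-1}}.
\]
In particular $E_k[v]\simeq\|v[0]\|_{\X^k}$ for free waves.
\end{lemma}

\begin{proof}
In the region $|t|\leq\jb x/2$, the fields $Z$ and the fields $\jb x\partial_\alpha$ are linear combinations of each other with symbols as coefficients. This is clear for $r\leq2$ and follows from (\ref{identity}) for $r\geq1$. Symbols are multipliers on $\dot H^{s-1}$ by Lemma \ref{lem.spaces}. Therefore
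\[
E_k[u](0)\simeq\sum_{|\gamma|\leq k}\|\jb x^{|\gamma|}\partial^\gamma\partial u(0)\|_{\dot H^{s-1}},
\]
where $\gamma$ is a space-time multi-index. The terms with purely spatial $\gamma$ add up to a norm equivalent to $\|u[0]\|_{\X^k}$, by (\ref{integer}) and because $[\partial_i,V]$ has constant coefficients. The other terms reduce to these by repeated use of $\partial_t^2=\Delta-\Box$. The errors are of the form $\jb x^{|\gamma|+1}\partial^\gamma\Box u(0)$ with $|\gamma|\leq k-1$, and are bounded by the last sum in the statement.
\end{proof}

The next map is a form of the Lax--Phillips translation representation \cite{LP,Fr}. Its mapping properties follow from Plancherel's theorem and its compatibility with the vector fields.

\begin{proposition}\label{prop.free}
There is a linear map $\mathcal R_0$ which is an isomorphism $\X^\kappa\to\Y^\kappa$ for every $\kappa\geq0$, such that for free waves $v$ with $v[0]\in\X^N$
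\begin{equation}\label{freelimit}
\mathcal R_0(v[0])(\tau,\omega)=\lim_{r\to\infty}r^{\frac{n-1}{2}}v(r+\tau,r\omega),\qquad
\mathcal R_0\big((\partial_\alpha v)[0]\big)=-\theta_\alpha\partial_\tau\mathcal R_0(v[0]).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal D_\X$ consist of the pairs $f=(f_0,f_1)$ with $\hat f\in C_c^\infty(\R^n\setminus0)$. Let $\mathcal D_\Y$ consist of the $\Psi$ whose Fourier transform $\hat\Psi(\lambda,\omega)$ in $\tau$ lies in $C_c^\infty((\R\setminus0)\times\Sph)$. These spaces are dense in $\X^k$ and $\Y^k$. To see this, take an element of $C_c^\infty$ and multiply its Fourier transform by $\phi(\cdot/R)-\phi(R\,\cdot)$, where $\phi\in C_c^\infty$ equals $1$ near $0$. As $R\to\infty$ the result converges in the norms (\ref{integer}), by dominated convergence.

The free wave with data $f\in\mathcal D_\X$ is
\[
v(t,x)=\frac1{(2\pi)^n}\int_\R\int_{\Sph}e^{i\lambda(t-x\cdot\omega')}A(\lambda,\omega')|\lambda|^{n-1}d\omega'd\lambda,\qquad
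A(\lambda,\omega')=\frac12\Big(\hat f_0+\frac{\hat f_1}{i\lambda}\Big)(-\lambda\omega').
\]
At $(r+\tau,r\omega)$ the phase is $\lambda\tau+r\lambda(1-\omega\cdot\omega')$. Integrate by parts in $\lambda$ away from $\omega'=\omega$, and use stationary phase in $\omega'$ near that point. This expands $r^{(n-1)/2}v$ in powers of $1/r$, and the expansion may be differentiated. The leading term $\Psi=:\mathcal R_0f$ is given by
\[
\hat\Psi(\lambda,\omega)=\Big(\frac{i\lambda}{2\pi}\Big)^{\frac{n-1}{2}}A(\lambda,\omega).
\]
So $\mathcal R_0$ is a bijection $\mathcal D_\X\to\mathcal D_\Y$. By Plancherel's theorem and the parallelogram law, $\|\mathcal R_0f\|_{\Y^0}\simeq\|f\|_{\X^0}$.

The free wave $Zv$ again has data in $\mathcal D_\X$. Writing $Z$ in the coordinates $(\tau,r,\omega)$, we find that its leading term is $\widehat Z\Psi$, where
\[
\widehat{\partial}_\alpha=-\theta_\alpha\partial_\tau,\qquad
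\widehat\Omega_{ij}=\Omega_{ij},\qquad
\widehat D=\tau\partial_\tau-\tfrac{n-1}{2},\qquad
\widehat\Omega_{i0}=\omega^j\Omega_{ji}-\omega_i\big(\tau\partial_\tau+\tfrac{n-1}{2}\big).
\]
The families $\{1,\widehat Z\}$ and $\{1,Y\}$ have the same span over $C^\infty(\Sph)$. Hence, by (\ref{integer}) and Lemma \ref{lem.data},
\[
\|\mathcal R_0f\|_{\Y^k}\simeq\sum_{|I|\leq k}\|\widehat Z^I\Psi\|_{\Y^0}\simeq E_k[v]\simeq\|f\|_{\X^k}.
\]
By density $\mathcal R_0$ extends to an isomorphism for integer $\kappa$. Interpolating $\mathcal R_0$ and its inverse gives all $\kappa$. Finally (\ref{freelimit}) extends from $\mathcal D_\X$ to $\X^N$ by density, since $|r^{(n-1)/2}v|\lesssim\|v[0]\|_{\X^N}$ by Lemma \ref{lem.decay}.
\end{proof}

\section{Energy Estimates}\label{sec.energy}

With $g^{\alpha\beta}=m^{\alpha\beta}+H^{\alpha\beta}(h)$, the reduced equations read $\Box h=\mathcal N(h)$, where
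\[
\mathcal N(u)=F(u)(\partial u,\partial u)-H^{\alpha\beta}(u)\partial_\alpha\partial_\beta u,\qquad H(0)=0.
\]
Only small values of $u$ will occur. We may therefore modify $F$ and $H$ away from $u=0$ so that they are smooth everywhere and $H$ is uniformly small. Fix $\chi\in C_c^\infty(\R^{1+n})$, supported in the open unit ball, with $0\leq\chi\leq1$ and $\chi=1$ near $0$. For $T\geq1$ put $\chi_T=\chi(\cdot/T)$. Then $|Z^I\chi_T|\lesssim1$ uniformly in $T$. We first study the truncated equation
\begin{equation}\label{trunc}
\Box u=\chi_T\,\mathcal N(u).
\end{equation}
Its local theory is classical, see \cite[Section 6.4]{Ho} and \cite[Chapter 9]{Ri}. Data in $C_c^\infty$ give a unique smooth solution, compactly supported in $x$. It can be continued in either direction of time as long as its derivatives of order at most two stay bounded.

A \emph{small solution} is such a solution on $t\geq0$, for some $T\geq1$, with $\sup_tE_N[u](t)\leq\eta$. The constant $\eta\in(0,1)$ is fixed below. For $t\geq T$ a small solution equals a free wave $v$. We call $f=u[0]$ its \emph{initial data} and $f^+=v[0]$ its \emph{final data}. Both lie in $C_c^\infty$. This section proves the following theorem, in which no constant depends on $T$.

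\begin{theorem}\label{thm.est}
There are $\eta,\epsilon_0>0$ with the following properties.
\begin{itemize}
\item[(i)] A small solution satisfies $\|f\|_{\X^k}\simeq E_k[u](t)\simeq\|f^+\|_{\X^k}$ for $k=N,N+1$ and all $t\geq0$.
\item[(ii)] It also satisfies $E_2[u-v](t)\lesssim\jb t^{-s/2}$.
\item[(iii)] If $u,u'$ are small solutions with parameters $T\leq T'$, then
\[
E_0[u-u'](t)\lesssim E_0[u-u'](t_0)+T^{-s/2}\qquad\text{for all }t,t_0\geq0.
\]
\item[(iv)] For each $T\geq1$, every $C_c^\infty$ pair with $\X^N$ norm less than $\epsilon_0$ occurs as the initial data of a small solution, and also as the final data of a small solution.
\end{itemize}
\end{theorem}

\subsection{The Linear Equation}

\begin{lemma}\label{lem.linear}
Let $J\subset[0,\infty)$ be a compact interval and let $P=\Box+a^{\alpha\beta}\partial_\alpha\partial_\beta$. Assume that $a$ is smooth, real and symmetric, and that $p^{3/2}(|a|+q|\partial a|+q|\partial^2a|)$ is bounded on $J\times\R^n$ by a sufficiently small constant, depending only on $n$ and $\delta$. Then for $t_0\in J$ and $w\in C_c^\infty(J\times\R^n)$,
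\[
\sup_JE_0[w]\lesssim E_0[w](t_0)+\int_J\|Pw(t)\|_{\dot H^{s-1}}dt.
\]
\end{lemma}

\begin{proof}
Put $G^{\alpha\beta}=m^{\alpha\beta}+a^{\alpha\beta}$. Consider the propagator of $\partial_\alpha(G^{\alpha\beta}\partial_\beta w)=0$ between two times in $J$, acting on $C_c^\infty$ pairs $(w,\pi)$, where $\pi=-G^{0\beta}\partial_\beta w$. Since $\int_J\|\partial a\|_{L^\infty}dt\lesssim1$, the usual energy identity shows that the propagator and its inverse are uniformly bounded on $\dot H^1\times L^2$. By Green's formula the propagator preserves the form $\int(w\pi'-w'\pi)\,dx$. So by duality it is uniformly bounded on $L^2\times\dot H^{-1}$, and by interpolation on $\dot H^s\times\dot H^{s-1}$.

The norm of $(w,\pi)$ in the last space is equivalent to $E_0[w]$, by (\ref{multa}) applied to $\pi-\partial_tw=-a^{0\beta}\partial_\beta w$. Now use Duhamel's formula for
\[
\partial_\alpha(G^{\alpha\beta}\partial_\beta w)=Pw+(\partial_\alpha a^{\alpha\beta})\partial_\beta w.
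\]
By (\ref{multa}) the last term contributes a small multiple of $\sup_JE_0[w]$, which is absorbed on the left.
\end{proof}

\subsection{The Nonlinear Terms}
Let $u$ be a smooth solution of (\ref{trunc}), compactly supported in $x$. At any time when $E_N[u]\leq\eta$, Lemma \ref{lem.decay} gives
\begin{equation}\label{decay}
|Z^Iu|+q|\partial Z^Iu|\lesssim\eta\,p^{-\frac{n-1}{2}}q^{-\delta}\leq\eta\,p^{-\frac32},\qquad|I|\leq\tfrac N2+1.
\end{equation}
The last inequality is where $n\geq4$ is needed. For small $\eta$, Lemma \ref{lem.linear} then applies to
\[
P=\Box+\chi_TH^{\alpha\beta}(u)\partial_\alpha\partial_\beta.
\]

\begin{lemma}\label{lem.nonlinear}
Let $k\in\{N,N+1\}$. If $E_N[u](t)\leq\eta$, then at time $t$
\begin{equation}\label{nl1}
\sum_{|I|\leq k}\|PZ^Iu\|_{\dot H^{s-1}}+\sum_{|I|\leq k-1}\|\Box Z^Iu\|_{\dot H^{s-1}}\lesssim\eta\jb t^{-1-\frac s2}E_k[u](t).
\end{equation}
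If $E_N[u](0)\leq\eta$, then also
\begin{equation}\label{nl2}
\sum_{|I|\leq k-1}\|\jb xZ^I\Box u(0)\|_{\dot H^{s-1}}\lesssim\eta E_k[u](0).
\end{equation}
\end{lemma}

\begin{proof}
We suppress the components of $u$. Call a product
\[
M=(Z^K\chi_T)\,c(u)\,Z^{I_l}u\cdots Z^{I_1}u\;\partial Z^{I_0}u
\]
\emph{admissible} if $c$ is smooth, $l\geq1$, $\max_i|I_i|\leq k$ and $\sum_i|I_i|\leq k+1$. Choose a longest $I_i$. The others have length at most $\frac{k+1}2\leq\frac N2+1$, so (\ref{decay}) applies to them. If $i=0$, then $M=a\,\partial Z^{I_0}u$ with $|a|+q|\nabla a|\lesssim\eta p^{-3/2}$. If $i\geq1$, then $M=b\,Z^{I_i}u$ with $q|b|\lesssim\eta p^{-3/2}$, because $b$ contains the factor $\partial Z^{I_0}u$. In both cases Lemma \ref{lem.mult} gives
\[
\|M\|_{\dot H^{s-1}}\lesssim\eta\jb t^{-1-\frac s2}E_k[u](t).
\]

Since $H(0)=0$, $\mathcal N(u)$ is a sum of terms $c(u)\,u\,\partial\partial u$ and $c(u)\,\partial u\,\partial u$. By the Leibniz rule, $Z^I\Box u$ is a sum of products of $(Z^K\chi_T)c(u)Z^{I_l}u\cdots Z^{I_2}u$ with
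\begin{equation}\label{twotypes}
Z^{I_1}u\;\partial\partial Z^{I_0}u\qquad\text{or}\qquad\partial Z^{I_1}u\;\partial Z^{I_0}u,
\end{equation}
where $\sum_i|I_i|\leq|I|$. In the second type we may assume $|I_1|\leq|I_0|$. In each type, count the first $\partial$ as one of the fields $Z$. For $|I|\leq k$ this makes every term admissible, except the term $-\chi_TH^{\alpha\beta}(u)\partial_\alpha\partial_\beta Z^Iu$ when $|I|=k$. That term cancels in $PZ^Iu$. Since $\Box Z^Iu-Z^I\Box u$ is a linear combination of the $Z^{I'}\Box u$ with $|I'|<|I|$, we obtain (\ref{nl1}).

At $t=0$, $\jb x\partial_\alpha$ is a combination of the $Z$ with symbols as coefficients, as in the proof of Lemma \ref{lem.data}. So the first $\partial$ in (\ref{twotypes}) can also absorb a factor $\jb x$. This proves (\ref{nl2}).
\end{proof}

\subsection{Proof of Theorem \ref{thm.est}}
(i) Suppose $E_N[u]\leq\eta$ on a compact interval $J$. Apply Lemma \ref{lem.linear} to each $Z^Iu$ and use (\ref{nl1}). This gives $\sup_JE_k[u]\lesssim E_k[u](t_0)+\eta\sup_JE_k[u]$. For small $\eta$ it follows that
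\begin{equation}\label{compare}
E_k[u](t)\simeq E_k[u](t_0),\qquad t,t_0\in J,\quad k=N,N+1.
\end{equation}
In the same way Lemma \ref{lem.data} and (\ref{nl2}) give
\begin{equation}\label{compare0}
E_k[u](0)\simeq\|f\|_{\X^k}\qquad\text{whenever }E_N[u](0)\leq\eta.
\end{equation}
For $t\geq T$ we have $E_k[u](t)=E_k[v]\simeq\|f^+\|_{\X^k}$. This proves (i).

(ii) The difference $u-v$ vanishes for $t\geq T$. For $t<T$ and $|I|\leq2$, apply Lemma \ref{lem.linear} with $a=0$ to $Z^I(u-v)$ on $[t,T]$, and use the bound for $\Box Z^Iu$ in (\ref{nl1}).

(iii) Let $w=u-u'$, and let $P$ be the operator defined by $u$. Then
\begin{align*}
Pw={}&\chi_T\big[F(u)(\partial u,\partial u)-F(u')(\partial u',\partial u')-\big(H^{\alpha\beta}(u)-H^{\alpha\beta}(u')\big)\partial_\alpha\partial_\beta u'\big]\\
&+(\chi_T-\chi_{T'})\mathcal N(u').
\end{align*}
By (\ref{decay}) the first line has the form $a\,\partial w+bw$ with $|a|+q|\nabla a|+q|b|\lesssim\eta p^{-3/2}$. The second line is a sum of terms $b\,Z^Iu'$ with $|I|\leq1$, where $q|b|\lesssim p^{-3/2}$ and $p\gtrsim T+t$ on the support of $b$. By Lemma \ref{lem.mult},
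\[
\|Pw(t)\|_{\dot H^{s-1}}\lesssim\eta\jb t^{-1-\frac s2}E_0[w](t)+(T+t)^{-1-\frac s2}.
\]
For small $\eta$, Lemma \ref{lem.linear} gives (iii). We now fix $\eta$.

(iv) Let initial data $f$ be given. The equation determines $E_N[u](0)$ from the data. Along the path $\lambda f$, $0\leq\lambda\leq1$, this quantity is continuous and starts at $0$. If $\epsilon_0$ is small, (\ref{compare0}) prevents it from reaching $\eta$, and so $E_N[u](0)\lesssim\epsilon_0$. By (\ref{compare}), the local solution satisfies $E_N[u]\leq C\epsilon_0\leq\eta/2$ for as long as $E_N[u]\leq\eta$. By continuity this bound holds throughout its existence, and by (\ref{decay}) the solution is global.

Given final data $f^+$, let $u$ equal the corresponding free wave for $t\geq T$, and solve (\ref{trunc}) backwards from $t=T$. Since $E_N[u](T)\lesssim\epsilon_0$, the same continuity argument reaches $t=0$. \qed

\section{Nonlinear M\o ller Wave Operator}\label{sec.moller}

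No gauge condition is imposed until Section \ref{sec.gauge}. Let $B_\epsilon$ be the open ball of radius $\epsilon$ about $0$ in $\X^\sigma$.

\subsection{Removing the Cutoff}
Let $u_j$ be small solutions with $T_j\to\infty$, with free waves $v_j$, initial data $f_j$ and final data $f_j^+$. Suppose that one of the sequences $f_j$, $f_j^+$ converges in $\X^0$. The quantity $E_0[u_i-u_j](t)$ is equivalent to $\|f_i-f_j\|_{\X^0}$ at $t=0$, and to $\|f_i^+-f_j^+\|_{\X^0}$ for large $t$. So by Theorem \ref{thm.est}(iii) both sequences converge, say to $f$ and $f^+$, and $u_j[t]$ converges in $\X^0$ uniformly in $t$.

Since $N\geq10$, (\ref{decay}) bounds seven derivatives of $u_j$. Thus $u_j$ converges in $C^6_{\mathrm{loc}}$ to a solution $h$ of (\ref{reduced}) on $t\geq0$, which has data $f$ and satisfies (\ref{decay}) for $|I|\leq5$. By local uniqueness it is the only classical solution with these data. Likewise $v_j$ converges in $C^6_{\mathrm{loc}}$ to the free wave $v$ with data $f^+$.

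For any two limit pairs $(f,f^+)$ and $(f',f'^+)$ obtained in this way, Theorem \ref{thm.est}(iii) gives
\begin{equation}\label{lip}
\|f-f'\|_{\X^0}\simeq\|f^+-f'^+\|_{\X^0}.
\end{equation}
Hence $\mathscr Sf=f^+$ defines a bijection between two subsets of $\X^0$.

\begin{proposition}\label{prop.homeo}
There is $C$ such that, for all small $\epsilon$, the map $\mathscr S$ is a homeomorphism of $B_\epsilon$ onto an open subset of $\X^\sigma$, and $B_{\epsilon/C}\subset\mathscr S(B_\epsilon)\subset B_{C\epsilon}$.
\end{proposition}

\begin{proof}
Let $B=\{f:\|f\|_{\X^N}<\epsilon_0\}$. By Theorem \ref{thm.est}(iv) and the density of $C_c^\infty$, both $\mathscr S$ and $\mathscr S^{-1}$ are defined on $B$. If $f\in B\cap\X^{N+1}$, we can choose the approximations to converge in $\X^{N+1}$. Theorem \ref{thm.est}(i) and weak compactness then give
\[
\|\mathscr S^{\pm1}f\|_{\X^{N+1}}\lesssim\|f\|_{\X^{N+1}}.
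\]
This and (\ref{lip}) are the hypotheses of Lemma \ref{lem.interp}. So there are $\epsilon_1>0$ and $C\geq1$ such that both maps $\mathscr S^{\pm1}:B_{\epsilon_1}\to\X^\sigma$ are continuous, with $\|\mathscr S^{\pm1}f\|_{\X^\sigma}\leq C\|f\|_{\X^\sigma}$. For $C\epsilon\leq\epsilon_1$ we obtain the two inclusions, and
\[
\mathscr S(B_\epsilon)=\{f^+\in B_{\epsilon_1}:\mathscr S^{-1}f^+\in B_\epsilon\}
\]
is open.
\end{proof}

\subsection{The Radiation Field}

\begin{proposition}\label{prop.rad}
For $f\in B_\epsilon$, the function $\tilde h=r^{\frac{n-1}{2}}h$ extends to an element of $C^{0,\delta}(U)$, and $\tilde h|_{S_1^+}=\mathcal R_0\mathscr Sf$.
\end{proposition}

\begin{proof}
Let $\psi=r^{\frac{n-1}{2}}u_j$ and $L=\partial_t+\partial_r$. In the region $r\geq1$, $0\leq t\leq2r$, the equation and (\ref{decay}) give
\[
(\partial_t-\partial_r)L\psi=r^{-2}\big(\Delta_\omega-\tfrac{(n-1)(n-3)}{4}\big)\psi-r^{\frac{n-1}{2}}\Box u_j
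=O\big(r^{-2}q^{-\delta}+r^{-\frac32}q^{-1-2\delta}\big).
\]
At $t=0$ we have $q\simeq r$, so there $L\psi=O(r^{-1-\delta})$. Integrate along the incoming ray from $(0,t+r)$ to $(t,r)$, on which the radius lies between $r$ and $3r$. Since $\delta<\frac12$, we obtain
\begin{equation}\label{Lpsi}
|L\psi|\lesssim r^{-1-\delta}.
\end{equation}
On $U$ we have $\varrho\partial_\varrho=-rL$, $\partial_y=\jb\tau^2\partial_t+\tau rL$ and $\cos y=\jb\tau^{-1}$. So (\ref{Lpsi}) and (\ref{decay}) imply
\[
|\partial_\varrho\psi|\lesssim\varrho^{\delta-1},\qquad|\partial_y\psi|\lesssim(\cos y)^{\delta-1},\qquad|\psi|+|\nabla_\omega\psi|\lesssim1.
\]
Integration in each variable bounds $\psi$ in $C^{0,\delta}(U)$, uniformly in $j$. The bound passes to the limit $\tilde h$.

Since $u_j=v_j$ for large $t$, (\ref{freelimit}) and (\ref{Lpsi}) give
\[
|\psi(r+\tau,r\omega)-\mathcal R_0f_j^+(\tau,\omega)|\lesssim r^{-\delta},\qquad r\geq2\jb\tau.
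\]
As $j\to\infty$, $\mathcal R_0f_j^+\to\mathcal R_0\mathscr Sf$ in $\Y^0\subset L^2_{\mathrm{loc}}$. So the same inequality holds for $\tilde h$ and $\mathcal R_0\mathscr Sf$.
\end{proof}

\subsection{The Harmonic Gauge}\label{sec.gauge}

\begin{proposition}\label{prop.gauge}
A pair $f\in B_\epsilon$ satisfies (\ref{gauge0}) if and only if $\Psi=\mathcal R_0\mathscr Sf$ satisfies (\ref{gaugeinf}). In that case $\Gamma_\mu=0$ and $R_{\mu\nu}=0$ on $t\geq0$.
\end{proposition}

\begin{proof}
Write $\Gamma[u]$ for the gauge expression of $m+u$, so that $\Gamma=\Gamma[h]$. Its linear part is $\Glin_\mu[u]=m^{\alpha\beta}(\partial_\alpha u_{\mu\beta}-\frac12\partial_\mu u_{\alpha\beta})$. By (\ref{decay}),
\[
|\partial(\Gamma[u_j]-\Glin[u_j])|\lesssim\jb t^{-\frac32}\big(|\partial u_j|+|\partial^2u_j|\big).
\]
Also $\|\partial w\|_{L^2}+\|\partial^2w\|_{L^2}\lesssim E_2[w]$ for every regular $w$, because $1\leq|\xi|^{s-1}+|\xi|^s$. Apply this to $u_j$ and to $u_j-v_j$. Theorem \ref{thm.est}(ii) and Fatou's lemma give
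\begin{equation}\label{gammalimit}
\|\partial\Gamma(t)\|_{L^2}\lesssim1,\qquad\|\partial(\Gamma-\Glin[v])(t)\|_{L^2}\lesssim\jb t^{-\frac s2}.
\end{equation}

By (\ref{ricci}) and (\ref{reduced}), $2R_{\mu\nu}=\partial_\mu\Gamma_\nu+\partial_\nu\Gamma_\mu$. The contracted Bianchi identity says that $g^{\alpha\mu}(2\partial_\alpha R_{\mu\nu}-\partial_\nu R_{\alpha\mu})=O(|\partial h||\mathrm{Ric}|)$. On substitution the mixed derivatives cancel, leaving
\[
|g^{\alpha\beta}\partial_\alpha\partial_\beta\Gamma_\nu|\lesssim|\partial h||\partial\Gamma|\lesssim\jb t^{-\frac32}|\partial\Gamma|.
\]
The usual energy inequality, in both directions of time, gives
\begin{equation}\label{gammaenergy}
\|\partial\Gamma(t)\|_{L^2}\simeq\|\partial\Gamma(0)\|_{L^2},\qquad t\geq0.
\end{equation}
The integration by parts is justified by a spatial cutoff and the first bound in (\ref{gammalimit}). Now $\Glin[v]$ is a free wave, so its energy is constant. Letting $t\to\infty$ in (\ref{gammalimit}) and (\ref{gammaenergy}), we find
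\[
\|\partial\Gamma(0)\|_{L^2}\simeq\|\partial\Glin[v](0)\|_{L^2}.
\]

Since $\Gamma$ tends to $0$ at spatial infinity, the left side vanishes exactly when (\ref{gauge0}) holds. By Proposition \ref{prop.free}, the right side vanishes exactly when the radiation field of $\Glin[v]$ does. By (\ref{freelimit}) that radiation field is
\[
-\partial_\tau\big(\theta^\nu\Psi_{\mu\nu}-\tfrac12\theta_\mu\operatorname{tr}_m\Psi\big).
\]
As $\partial_\tau$ is injective on $\Y^0$, it vanishes exactly when (\ref{gaugeinf}) holds. In that case (\ref{gammaenergy}) gives $\Gamma=0$ everywhere, and hence $R_{\mu\nu}=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{charthm}]
Let $f\in\widetilde{\mathcal V}^{N,\delta}_\epsilon\subset B_\epsilon$. By Propositions \ref{prop.rad} and \ref{prop.gauge}, $m+h$ is a vacuum metric in harmonic gauge on $t\geq0$, the function $\tilde h$ is $C^{0,\delta}$ up to $S_1^+$, and $\mathscr R^+f=\mathcal R_0\mathscr Sf$.

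By Propositions \ref{prop.free} and \ref{prop.homeo}, $\mathcal R_0\mathscr S$ is a homeomorphism of $B_\epsilon$ onto an open set $O\subset\Y^\sigma$. After enlarging $C$, this set lies between the balls of radii $\epsilon/C$ and $C\epsilon$. By Proposition \ref{prop.gauge} the image of $\widetilde{\mathcal V}^{N,\delta}_\epsilon$ is exactly $O\cap\widetilde{\mathcal W}^{N,\delta}_{C\epsilon}$. So $\mathscr R^+$ is a homeomorphism onto an open subset of $\widetilde{\mathcal W}^{N,\delta}_{C\epsilon}$ which contains $\widetilde{\mathcal W}^{N,\delta}_{\epsilon/C}$.

Pulling back by $t\mapsto-t$ gives the same statements for $t\leq0$ and $S_1^-$. The two halves of $h$ join to a classical solution, since their derivatives at $t=0$ are determined by the data and the equation.
\end{proof}

\section{Appendix}

The following lemma is a special case of the nonlinear interpolation theorem of \cite{ABITZ}. The proof follows the $K$-functional argument of \cite{Ta,BS}. Recall that $N<\sigma<N+1$.

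\begin{lemma}\label{lem.interp}
Let $B$ be an open ball about $0$ in $\X^N$. Suppose that $\Phi:B\to\X^0$ satisfies
\[
\|\Phi f-\Phi f'\|_{\X^0}\lesssim\|f-f'\|_{\X^0}\ \text{ on }B,\qquad
\|\Phi f\|_{\X^{N+1}}\lesssim\|f\|_{\X^{N+1}}\ \text{ on }B\cap\X^{N+1}.
\]
Then for some $\epsilon_1>0$, $\Phi$ maps $B_{\epsilon_1}$ continuously into $\X^\sigma$, and $\|\Phi f\|_{\X^\sigma}\lesssim\|f\|_{\X^\sigma}$ there.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $\X^0$. The Hilbert space $\X^{N+1}$ is densely embedded in $\X^0$. So it is the domain of $\Lambda^{N+1}$ for a self-adjoint operator $\Lambda\geq1$, and the interpolation spaces are the domains of the intermediate powers \cite[Chapter 1]{LM}. By Lemma \ref{lem.spaces}, $\|f\|_{\X^\kappa}\simeq\|\Lambda^\kappa f\|$ for $0\leq\kappa\leq N+1$. For $R>0$ define a norm by
\[
|f|_R=\big\|\min(1,\Lambda/R)^{N+1}f\big\|.
\]
By the spectral theorem,
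\begin{equation}\label{Knorm}
\|f\|_{\X^\sigma}^2\simeq\int_0^\infty|f|_R^2\,R^{2\sigma-1}dR.
\end{equation}
Let $\Pi_R$ be the spectral projection onto $\{\Lambda\leq R\}$. If $\epsilon_1$ is small and $f\in B_{\epsilon_1}$, then $f$ and all $\Pi_Rf$ lie in $B$. The hypotheses give
\begin{align*}
|\Phi f|_R&\leq\|\Phi f-\Phi\Pi_Rf\|+R^{-N-1}\|\Lambda^{N+1}\Phi\Pi_Rf\|\\
&\lesssim\|f-\Pi_Rf\|+R^{-N-1}\|\Lambda^{N+1}\Pi_Rf\|\leq2|f|_R.
\end{align*}
With (\ref{Knorm}) this proves the bound in $\X^\sigma$.

Now let $f_j\to f$ in $B_{\epsilon_1}$. The quantity $|\Phi f_j-\Phi f|_R$ is $\lesssim|f_j-f|_R+|f|_R$ by the last estimate, and $\lesssim\|f_j-f\|$ by the Lipschitz hypothesis. Hence
\[
|\Phi f_j-\Phi f|_R\lesssim|f_j-f|_R+\min\big(|f|_R,\|f_j-f\|\big).
\]
Both terms tend to $0$ in $L^2(R^{2\sigma-1}dR)$, the first by (\ref{Knorm}) and the second by dominated convergence. So $\Phi f_j\to\Phi f$ in $\X^\sigma$.
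\end{proof}

\end{document}
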